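\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Kir}{\operatorname{Kir}}
\newcommand{\res}[1]{\langle#1\rangle}

\begin{document}

\title{\textbf{A converse theorem for Coxeter exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a finite multiset of integers strictly between $0$ and $h$, symmetric
about $h/2$. We prove that its rational $q$-Catalan numbers are all
polynomials if and only if it consists of the exponents of a finite Coxeter
group whose components have Coxeter number $h$, apart from surplus copies of
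$h/2$. We determine these exactly; they occur only for $h=12$ and $h=2^s-2$.
The exceptional types come from the roots of unity of orders $4$, $6$, and $10$.
\end{abstract}

\section{Introduction}
Let $W$ be an irreducible finite Coxeter group with rank $r$, Coxeter number
$h$, and exponents $m_1\leqslant\dots\leqslant m_r$. The multiset
$M=\{m_1,\dots,m_r\}$ lies in $\{1,\dots,h-1\}$ and is invariant under
$m\mapsto h-m$. We call any finite multiset with these two properties
\emph{symmetric}. Write $\res{x}\in\{0,\dots,h-1\}$ for the residue of $x$
modulo $h$. For a positive integer $t$ coprime to $h$, the rational
$q$-Catalan number of a symmetric multiset $M$ is
\begin{equation}\label{cat}
\Cat_t(M;q):=\prod_{m\in M}\frac{1-q^{t+\res{tm}}}{1-q^{m+1}}\,.
\end{equation}
We say that $M$ is \emph{admissible} if all these rational functions are
polynomials. The exponents of $W$ are known to be admissible.

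The purpose of this note is to prove the converse. It turns out that the
admissible multisets are exactly the sums of
\begin{itemize}
\item the multisets of exponents of irreducible finite Coxeter groups with
Coxeter number $h$,
\item the multiset $\{1,2,\dots,h-1\}+\{\frac h2\}$, if $h=6,14,30,62,\dots$, and
\item two further multisets, if $h=12$
\end{itemize}
(Theorem~\ref{main}). So the whole table of exponents, with the
noncrystallographic types included, is the solution of a divisibility problem
in which no group, root system, or diagram appears. In the irreducible case
one more polynomiality condition leaves exactly the Coxeter groups
(Corollary~\ref{exact}). The proof also accounts for the exceptional types:
for them $(m_2-2)/h$ has to be one of $\frac16$, $\frac14$, $\frac3{10}$.

\section{Earlier work and preliminaries}
Burns and Suter \cite{BS} showed that every power sum $\sum_i m_i^{\,n}$ is a
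universal polynomial in $h$, $r$, and two more parameters $\alpha,\beta$. Their
result rests on a product formula
\begin{equation}\label{product}
\sum_{i=1}^r q^{m_i}
=\frac{q\,(1-q^{v_1})(1-q^{v_2})}{(1-q^{\alpha})(1-q^{\beta})}
\end{equation}
of a kind already known to Macdonald, which they establish with the help of
the classification. This raises the question of which arithmetic property
singles out the sequences that occur as exponents.

There are two earlier answers, and both assume a product formula from the start.
Saito \cite{Sa} classified the regular systems of weights with positive
exponents and found the types $\mathsf{ADE}$. Mkrtchyan \cite{Mk} determined the
points of Vogel's plane at which the universal character of the adjoint
representation has no poles. He found the simple Lie algebras along with many
other solutions, some fifty of them isolated. Here we assume nothing about
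the shape of $\sum_{m\in M}q^m$ beyond its symmetry.

The numbers (\ref{cat}) go back to Haiman \cite{Ha} for Weyl groups and to
Gordon and Griffeth \cite{GG} in general. Galashin, Lam, Trinh, and Williams
\cite[\S1.5]{GLTW} proved that, for the exponents $M$ of any irreducible finite
Coxeter group, $(q-1)^r\Cat_t(M;q)$ is a generalized $R$-polynomial. As
(\ref{cat}) has no pole at $q=1$, the multisets in the following table are
admissible. We use $+$ for the sum of multisets.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|l|}\hline
\mbox{type}&h&\mbox{exponents}\\\hline\hline
\mathsf A_{h-1}&h\geqslant2&\mathsf A=\{1,2,\dots,h-1\}\\
\mathsf B_{h/2}&h\geqslant4\mbox{ even}&\mathsf B=\{1,3,\dots,h-1\}\\
\mathsf D_{h/2+1}&h\geqslant6\mbox{ even}&\mathsf D=\mathsf B+\{h/2\}\\
\mathsf I_2(h)&h\geqslant3&\mathsf I=\{1,h-1\}\\
\mathsf E_6&12&\mathsf E_6=\{1,4,5,7,8,11\}\\
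\mathsf E_7&18&\mathsf E_7=\{1,5,7,9,11,13,17\}\\
\mathsf E_8&30&\mathsf E_8=\{1,7,11,13,17,19,23,29\}\\
\mathsf F_4&12&\mathsf F_4=\{1,5,7,11\}\\
\mathsf H_3&10&\mathsf H_3=\{1,5,9\}\\
\mathsf H_4&30&\mathsf H_4=\{1,11,19,29\}\\\hline
\end{array}
\end{equation}
Ito and Okada \cite{IO} and, with Galois twists, Stack and Williams \cite{SW}
fix a reflection group and determine the parameters $t$ for which such Catalan
numbers are polynomials. In our problem the exponents themselves are the
unknowns. The device of testing a condition on all Galois conjugates is
familiar from the work of Beukers and Heckman \cite{BH} on finite
hypergeometric groups.

Fix $h\geqslant2$. A \emph{unit} is an integer coprime to $h$. For a symmetric
multiset $M$ let $n(x)$ be the multiplicity of $\res x$ in $M$, so that
$n(-x)=n(x)$. For a unit $u$ and integers $y$ and $k\geqslant1$ put
$$N_u(y;k):=\#\bigl\{m\in M\bigm|\res{um}\equiv y \pmod k\bigr\},$$
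counted with multiplicities. The usual comparison of cyclotomic factors
(see, e.\,g., \cite[\S3.3]{BiS}) takes the following form.

\begin{lemma}\label{criterion}
A symmetric multiset is admissible if and only if
\begin{equation}\label{ineq}
N_u(y;k)\geqslant N_1(-1;k)
\end{equation}
for all $k\geqslant1$, all units $u$, and all $y\equiv-u\pmod{\gcd(k,h)}$.
\end{lemma}
\begin{proof}
At a primitive $k$th root of unity, $\Cat_t(M;q)$ vanishes to order
$N_t(-t;k)-N_1(-1;k)$. A positive integer $t$ with $t\equiv u\pmod h$ and
$t\equiv-y\pmod k$ exists exactly when $y\equiv-u\pmod{\gcd(k,h)}$.
\end{proof}

Let $x\not\equiv0\pmod h$. Its \emph{order} is $h/\gcd(x,h)$, and its
\emph{conjugates} are the numbers $\res{ux}$ with $u$ a unit. These are the
elements of $\{1,\dots,h-1\}$ having the same order as $x$. Let $\delta(x)$ be
the least distance from $h/2$ to a conjugate of $x$.

\begin{lemma}\label{distance}
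If $x$ has order $o\geqslant2$, then
$$\frac{\delta(x)}h=\begin{cases}
0&\mbox{if $o=2$,}\\
1/(2o)&\mbox{if $o$ is odd,}\\
1/o&\mbox{if $o\equiv0\pmod 4$,}\\
2/o&\mbox{if $o\equiv2\pmod 4$ and $o>2$.}
\end{cases}$$
In particular, if $x$ has no conjugate in $[\frac h3,\frac{2h}3]$, then $o$ is
$6$, $4$, or $10$, and the largest conjugate of $x$ below $\frac h2$ is
$\frac h6$, $\frac h4$, or $\frac{3h}{10}$, respectively.
\end{lemma}
\begin{proof}
In the four cases, an integer coprime to $o$ and nearest to $o/2$ is given by
$1$, $(o-1)/2$, $o/2-1$, and $o/2-2$. Hence $\delta(x)>h/6$ only for
$o=4,6,10$.
\end{proof}

\section{Poles and multiplicities}
Most of the information comes from roots of unity of order $k>h/2$, because
many residue classes modulo $k$ then meet $\{1,\dots,h-1\}$ in a single point.
For $1<m\leqslant h/2$ put
$$g(m):=\gcd(m-1,h)\qquad\mbox{and}\qquad j(m):=\frac h2-m+1.$$
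For $0<x<h$ we write $m\to x$ if
\begin{equation}\label{arrow}
x\equiv\pm1\pmod{g(m)}\qquad\mbox{and}\qquad\delta(x)\leqslant j(m).
\end{equation}
The second condition says that $x$ has a conjugate in $[m-1,\,h-m+1]$. By
Lemma~\ref{distance} it holds for every unit $x$ as soon as $m<h/2$.

\begin{proposition}\label{window}
If $M$ is admissible and $m\to x$, then $n(x)\geqslant n(m)$.
\end{proposition}
\begin{proof}
Let $k:=h-m+1$. Then $\gcd(k,h)=g(m)$, and since $k>h/2$ we have
$N_1(-1;k)=n(k-1)=n(m)$. Replacing $x$ by $h-x$ if necessary, assume that
$x\equiv-1\pmod{g(m)}$. Choose a unit $u$ such that $y:=\res{ux}$ lies in
$[h-k,k]$. Then $y\equiv-u\pmod{g(m)}$. Because $y-k\leqslant0$ and
$y+k\geqslant h$, we have $N_u(y;k)=n(x)$. Now apply (\ref{ineq}).
\end{proof}

Call a symmetric subset $S\subseteq\{1,\dots,h-1\}$ \emph{closed} if
$$m\in S,\quad 1<m<\tfrac h2,\quad m\to x\qquad\Longrightarrow\qquad x\in S.$$
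Every multiset $M$ is the sum of its level sets
\begin{equation}\label{levels}
S_i:=\bigl\{x\bigm|0<x<h,\ n(x)\geqslant i\bigr\}\qquad(i=1,2,\dots).
\end{equation}
By Proposition~\ref{window} these are closed if $M$ is admissible. Before
listing the closed sets we deal with even elements.

\begin{lemma}\label{even}
Let $h$ be even, and let the closed set $S$ contain an even number $m<h/2$.
If $(h,m)\neq(12,4)$, then $2\in S$.
\end{lemma}
\begin{proof}
Write $h=2^sw$ with $w$ odd. The number $g(m)$ is odd, so it divides both $w$
and $j(m)$.

Suppose $s=1$, and let $x:=w-1$. Then $m\leqslant x<h/2$, so $m\to x$.
Moreover $g(x)=1$ and $x$ is conjugate to $2$, so $x\to2$.

If $s\geqslant2$, then $j(m)$ is odd and at least $3$. Suppose $s\geqslant3$, and
let $x$ be that one of $w-1$ and $3w-1$ which is congruent to $2$ modulo $4$.
Then $1<x<h/2$ and $\gcd(x,h)=2$. Hence $\delta(x)=2$ and $m\to x$. Again
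$g(x)=1$ and $x$ is conjugate to $2$, so $x\to2$.

Finally suppose $s=2$. Then $w\geqslant3$, $\delta(2)=4$, and $\delta(4)=2$. If
$j(m)\geqslant5$, let $x:=w-1$. It is conjugate to $2$ or to $4$, so $m\to x$.
Since $g(x)=1$ and $j(x)=w+2\geqslant5$, we get $x\to2$. If $j(m)=3$, then
$g(m)\mid3$ and so $m\to4$. Here $m=h/2-2$, so the hypothesis gives
$h\geqslant20$. Thus $j(4)\geqslant5$, and the previous case applies with $4$ in
place of $m$.
\end{proof}

\section{Closed sets and the exceptional types}
We can now find all closed sets. The names from (\ref{table}) serve only as
labels for the sets that come out.

\begin{proposition}\label{closed}
Let $S$ be a closed set not contained in $\{h/2\}$. Then $S=T$ or
$S=T\cup\{h/2\}$, where $T$ is one of
$$\mathsf I\ \ (h\geqslant3),\qquad\mathsf A\ \ (h\geqslant5),\qquad
\mathsf B\ \ (h\geqslant8\mbox{ even}),$$
$$\mathsf F_4,\ \mathsf E_6,\ \mathsf B\cup\mathsf E_6\ \ (h=12),\qquad
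\mathsf E_7\ \ (h=18),\qquad\mathsf H_4,\ \mathsf E_8\ \ (h=30).$$
\end{proposition}
\begin{proof}
If $S$ has no element strictly between $1$ and $h/2$, take $T=\mathsf I$.
Otherwise let $\alpha+1$ be the least such element, and put
$g:=\gcd(\alpha,h)$. As $S$ is closed, it contains
\begin{equation}\label{generated}
T_0:=\{1,h-1\}\cup\bigl\{x\bigm|\alpha\leqslant x\leqslant h-\alpha,\
x\equiv\pm1\pmod g\bigr\}.
\end{equation}
If $\alpha=1$, then $S=\mathsf A$. If $\alpha\geqslant2$, then $\alpha\notin S$,
and so $g\geqslant2$. For $\alpha=2$ this gives $T_0=\mathsf B$. By
Lemma~\ref{even} the only even elements of $S$ other than $h/2$ can then be $4$
and $8$ with $h=12$, which leads to $\mathsf B\cup\mathsf E_6$.

From now on let $\alpha\geqslant3$. The choice of $\alpha$ implies:
\begin{equation}\label{gap}
\begin{gathered}
\mbox{if $1<x\leqslant\alpha$ and $x\equiv\pm1\pmod g$,}\\
\mbox{then $x$ has no conjugate in $[\alpha,h-\alpha]$.}
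\end{gathered}
\end{equation}
In particular, no such $x$ is a unit. We proceed in four steps.

\begin{itemize}
\item[(1)] \emph{We have $\alpha\leqslant h/3$.} Otherwise
$\frac13<\frac\alpha h<\frac12$, so the denominator $h/g$ of this fraction is not
$1$, $2$, or $4$. If $8\mid h/g$, then $h/4+1$ is a unit which contradicts
(\ref{gap}). If not, $h/g$ has an odd prime factor $p$. Put $z:=h/p$, a multiple
of $g$ with $2\leqslant z<\alpha$. Every prime factor of $h$ other than $p$
divides $z$. As $z+1$ cannot be a unit, $p$ divides $z+1$, and therefore $z-1$
is a unit. By (\ref{gap}) this forces $z=2$. Then $p=3$ and $h=6$, which is
impossible because $4\leqslant\alpha+1<h/2$.

\item[(2)] \emph{The ratio $\rho:=(\alpha-1)/h$ is $\frac16$, $\frac14$, or
$\frac3{10}$.} Indeed, by (\ref{gap}) and step (1) the number $\alpha-1$ has no
conjugate in $[\frac h3,\frac{2h}3]$, and it is the largest of its conjugates
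below $\frac h2$. So Lemma~\ref{distance} applies. In the three cases
$$h=6\alpha-6,\qquad h=4\alpha-4,\qquad 3h=10\alpha-10,$$
and $g$ divides $6$, $4$, $10$, respectively.

\item[(3)] \emph{Either $g=\alpha$ or $(\alpha,h)=(4,18)$.} Suppose $g<\alpha$.
Then (\ref{gap}) applies to $x:=g+1$ as well. Hence
$x/h\in\{\frac1{10},\frac16,\frac14,\frac3{10}\}$, and no conjugate of $x$ below
$h/2$ exceeds $\rho h$. We claim that $x=\rho h$.

For $\rho=\frac16$ this is clear. For $\rho=\frac14$ the alternative is
$h=6(g+1)$ with $g\in\{2,4\}$, which contradicts $4\mid h$. For
$\rho=\frac3{10}$ we have $g\in\{2,5,10\}$ and $5\mid h$, so the alternative is
$h=10(g+1)$. Then $\alpha=3g+4$, whence $g=2$ and $(\alpha,h)=(10,30)$, which
contradicts $g=\gcd(\alpha,h)$.

So $g+1=\alpha-1$, and thus $g=2$, $\alpha=4$, and $h\in\{18,12,10\}$. The value
$h=12$ is excluded by $g=2$, and $h=10$ by step (1).

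\item[(4)] \emph{Conclusion.} If $g=\alpha$, then $\alpha$ divides $6$, $4$, or
$10$ according to the value of $\rho$, and $\alpha=5$ gives no integer $h$. Five
cases remain.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}\hline
\rho&\frac16&\frac16&\frac16&\frac14&\frac3{10}\\\hline
\alpha&3&4&6&4&10\\\hline
h&12&18&30&12&30\\\hline
T_0&\mathsf E_6&\mathsf E_7&\mathsf E_8&\mathsf F_4&\mathsf H_4\\\hline
\end{array}$$
We have to show that $S\setminus T_0$ has no element $m$ with
$\alpha+1<m<h/2$. For $h=12$ there is no candidate. For $h=18$ and $h=30$,
Lemma~\ref{even} rules out even $m$. This leaves $m=9$ for $\mathsf E_8$ and
$m=13$ for $\mathsf H_4$. But $9\to3$ and $13\to7$, against the choice of
$\alpha$.\qedhere
\end{itemize}
\end{proof}

The types $\mathsf D$ and $\mathsf H_3$ are absent from the list because they
differ from $\mathsf B$ and $\mathsf I$ only by a copy of $h/2$.

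\section{Synthesis and further consequences}
It remains to bound the multiplicity of $h/2$ and to deal with
$\mathsf B\cup\mathsf E_6$.

\begin{theorem}\label{main}
Let $h\geqslant2$. A symmetric multiset $M$ is admissible if and only if it is a
sum of multisets of the following kinds:
\begin{itemize}
\item[\textup{(i)}] the exponents of an irreducible finite Coxeter group with
Coxeter number~$h$;
\item[\textup{(ii)}] $\mathsf A^+:=\mathsf A+\{h/2\}$, where $h=2^s-2$ with
$s\geqslant3$;
\item[\textup{(iii)}] $\mathsf A+\mathsf F_4+\{6\}$ and
$\mathsf A+\mathsf E_6+\{6\}$, where $h=12$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\nu:=h/2$. We first show that the listed multisets are admissible; their
sums then are too, since (\ref{cat}) is multiplicative in $M$. Kind (i) was
recalled in Section~2. Each multiset in (ii) and (iii) arises by adding $\nu$ to
an admissible one, so (\ref{ineq}) needs checking only for the divisors $k>1$ of
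$\nu+1$. In (ii) such a $k$ is even. Both sides of (\ref{ineq}) then count odd
elements only, and the odd elements of $\mathsf A^+$ form the admissible multiset
$\mathsf D$. In (iii) we have $k=7$. Both multisets are stable under the units,
contain exactly two elements congruent to $-1$ modulo $7$, and contain at least
two elements in every other class.

Conversely, let $M$ be admissible. For $h=2$ it is a sum of copies of
$\mathsf A=\{1\}$, so let $h\geqslant3$. By (\ref{levels}) and
Proposition~\ref{closed}, $M$ is a sum of sets $T$ from that proposition and of
$e\geqslant0$ copies of $\{\nu\}$. If $h$ is odd, we are done. Let $h$ be even,
and let $a$, $b$, $c$ be the numbers of summands $\mathsf A$, $\mathsf B$,
$\mathsf I$. The following four cases cover all even $h\geqslant4$.

\begin{itemize}
\item[(1)] \emph{$4\mid h$ and $h\neq12$.} Here $g(\nu)=1$ and $\nu\to\nu-1$, so
$n(\nu)\leqslant n(\nu-1)$ by Proposition~\ref{window}. For $h=4$ this reads
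$e\leqslant c$, and $\mathsf I+\{2\}=\mathsf A$. For $h\geqslant8$ it reads
$a+e\leqslant a+b$, and $\mathsf B+\{\nu\}=\mathsf D$.

\item[(2)] \emph{$h=2^s-2$ with $s\geqslant3$.} Take $k=\nu+1$ and $u=1$ in
(\ref{ineq}). For odd $y$ with $1\leqslant y\leqslant\nu-2$ we get
$$n(\nu)\leqslant n(y)+n(y+\nu+1)=n(y)+n(\nu-1-y).$$
For $h=6$ the choice $y=1$ gives $e\leqslant a+2c$. This suffices, since
$\mathsf I+\{3\}=\mathsf B$ and $\mathsf I+\{3,3\}=\mathsf D$. For $h=14$ take
$y=3$, and for $h\geqslant30$ take $y=5$; note that $5$, $9$, and $15$ belong
neither to $\mathsf E_8$ nor to $\mathsf H_4$. We obtain
$a+b+e\leqslant2(a+b)$. So each copy of $\nu$ can be added to its own summand
$\mathsf A$ or $\mathsf B$.

\item[(3)] \emph{$\nu$ is odd and $\nu+1=\ell p$ with $p$ an odd prime.} Then
$p\nmid h$. Besides $\mathsf I$, the only summands are $\mathsf A$, $\mathsf B$,
$\{\nu\}$, and, for $(h,p)=(18,5)$, $\mathsf E_7$. These four are stable under
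the units, and they have the following numbers of elements in the classes $0$
and $-1$ modulo $p$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|}\hline
\mbox{class}&\mathsf A&\mathsf B&\{\nu\}&\mathsf E_7\\\hline\hline
0&2\ell-1&\ell&0&1\\\hline
-1&2\ell-1&\ell-1&1&1\\\hline
\end{array}$$
The set $\mathsf I$ has no element in the class $-1$.

Suppose $h\neq10$. Then there is a unit $u$ with $0<u<h$ and $p\nmid u(h-u)$.
For $p>3$ take $u=1$, as $h-1\equiv-3\pmod p$. For $p=3$ we have
$\nu\geqslant11$ and take $u=\nu+6$. Now (\ref{ineq}) with $k=p$ and $y=0$ gives
$e\leqslant b$, and $\mathsf B+\{\nu\}=\mathsf D$. For $h=10$ the same inequality
with $u=1$ gives $e\leqslant b+c$, and $\mathsf I+\{5\}=\mathsf H_3$.

\item[(4)] \emph{$h=12$.} Write $n_x:=n(x)$. Each of the possible summands
satisfies $n_1\geqslant n_5$ and $n_3,n_4,n_6\geqslant n_2$, hence so does $M$.
From (\ref{ineq}) with $u=1$ and $(k,y)=(5,0),(7,2),(7,5)$ we get
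$$n_3+n_4\leqslant n_2+n_5,\qquad n_6\leqslant n_2+n_3,\qquad n_6\leqslant n_5.$$
We decompose $M$ afresh as
$$M=a\,\mathsf A+b\,\mathsf B+c\,\mathsf I+f\,\mathsf E_6+f'\,\mathsf F_4
+e\,\{6\}$$
with the nonnegative coefficients
\begin{gather*}
a=n_2,\qquad b=n_3-n_2,\qquad c=n_1-n_5,\qquad e=n_6-n_2,\\
f=n_4-n_2,\qquad f'=n_2+n_5-n_3-n_4.
\end{gather*}
The two bounds on $n_6$ say that $e\leqslant b+\min(a,f+f')$. So each copy of $6$
can be added either to its own summand $\mathsf B$ or to its own pair
$\mathsf A+\mathsf E_6$ or $\mathsf A+\mathsf F_4$.\qedhere
\end{itemize}
\end{proof}

The multisets of kinds (i) and (ii) contain $1$ once, and those of kind (iii)
contain it twice. So the condition $n(1)=1$ plays the role of irreducibility.
To remove $\mathsf A^+$ we use the $q$-Kirkman numbers
$$\Kir_t(M;q):=\Cat_t(M;q)\,\frac{1-q^{t-1}}{1-q^{t+h-1}}\sum_{m\in M}q^m
\qquad(t>0,\ t\equiv1\bmod h).$$

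\begin{corollary}\label{exact}
A symmetric multiset $M$ with $n(1)=1$ is the multiset of exponents of an
irreducible finite Coxeter group if and only if all $\Cat_t(M;q)$ and all
$\Kir_t(M;q)$ are polynomials.
\end{corollary}
\begin{proof}
Let $M$ consist of the exponents of $W$, with reflection representation $V$, and
let $t\equiv1\pmod h$. A formula of Reiner and Shepler \cite{RS} specializes to
$$\Kir_t(M;q)=\frac1{|W|}\sum_{w\in W}\operatorname{tr}_V(w)\,
\frac{\det_V(1-q^tw)}{\det_V(1-qw)}\,.$$
The ring $\mathbb C[V]$ has a homogeneous system of parameters of degree $t$
spanning a copy of $V$ \cite{GG}. The fraction in the sum is the graded trace of
$w$ on the finite-dimensional quotient, hence a polynomial.

For the converse, by Theorem~\ref{main} we only have to exclude $M=\mathsf A^+$.
Let $t=(h-1)^2$, and let $\zeta$ be a primitive $(h-1)$st root of unity. At
$q=\zeta$ exactly one numerator and one denominator in (\ref{cat}) vanish, so
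$\Cat_t(M;\zeta)\neq0$. Also $\zeta^{t-1}\neq1$ and
$\sum_{m\in M}\zeta^m=\zeta^{h/2}\neq0$, whereas $\zeta^{t+h-1}=1$. Thus
$\Kir_t(M;q)$ has a pole at $\zeta$.
\end{proof}

In the crystallographic case the twist in (\ref{cat}) disappears.

\begin{corollary}
Let $1=m_1<m_2\leqslant\dots\leqslant m_r<h$ be integers such that
$\prod_j\bigl(X-e^{2\pi im_j/h}\bigr)$ has integer coefficients. Then
$$\prod_{j=1}^r\frac{1-q^{t+m_j}}{1-q^{1+m_j}}$$
is a polynomial for all positive $t$ coprime to $h$ if and only if the $m_j$ are
the exponents of a complex simple Lie algebra or form one of the multisets
$\mathsf A^+$.
\end{corollary}
\begin{proof}
The hypothesis says that $M=\{m_1,\dots,m_r\}$ is stable under the units. So $M$
is symmetric, and the product equals $\Cat_t(M;q)$. Among the multisets of kinds
(i) and (ii), those not stable under the units are $\mathsf H_3$, $\mathsf H_4$,
and $\mathsf I$ for $h\neq3,4,6$.
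\end{proof}

\begin{remark}
By Corollary~\ref{exact}, the product formula (\ref{product}) and the power sum
formulae of \cite{BS} hold for every symmetric multiset with $n(1)=1$ whose
Catalan and Kirkman numbers are polynomials. For the six exceptional types,
(\ref{product}) holds with $\alpha=m_2-1$, $\beta=2\alpha-2$, and
$\{v_1,v_2\}=\{4\alpha-4,h-\alpha\}$; see \cite[\S4]{BS}. Step (2) in the proof
of Proposition~\ref{closed} explains the remaining relation $\alpha-1=\rho h$
between these parameters. Type $\mathsf H_3$ satisfies it too, with
$\rho=\frac3{10}$.
\end{remark}

\begin{remark}
Three natural weakenings of the hypothesis each admit further solutions.
\begin{itemize}
\item[(a)] Without symmetry one may add any $m$ with $m+1\mid h$, because $m+1$
then divides $t+\res{tm}$.
\item[(b)] It is not enough to consider $t\equiv\pm1\pmod h$. For $h=10$ the set
$\{1,3,4,5,6,7,9\}$ satisfies (\ref{ineq}) for $u=\pm1$, but $\Cat_3$ has poles
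at the primitive seventh roots of unity.
\item[(c)] It is not enough that the values at $q=1$ be integers. For $h=24$ and
$M=\{1,5,7,11,13,17,19,23\}$ the denominator is $2^{14}\cdot3^5\cdot5\cdot7$.
The residues of $M$ modulo $8$, $9$, $5$, and $7$ show that it divides
$\prod_{m\in M}(t+m)$ for every unit $t$. Yet $M$ is not admissible.
\end{itemize}
\end{remark}

The numbers (\ref{cat}) are also defined for well-generated complex reflection
groups \cite{GG}, and our theorem does not cover these. In view of (a), some
substitute for symmetry would be needed. We leave open whether the condition
$\sum_{m\in M}\res{um}=\frac12rh$ for all units $u$, where $r=|M|$, leads to a
similar description of those groups that are generated by reflections of order
two.

\begin{thebibliography}{GLTW}

\bibitem[BH]{BH} F.~Beukers, G.~Heckman, Monodromy for the hypergeometric
function ${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.

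\bibitem[BiS]{BiS} S.~C. Billey, J.~P. Swanson, Cyclotomic generating functions,
arXiv:2305.07620.

\bibitem[BS]{BS} J.~M. Burns, R.~Suter, Power sums of Coxeter exponents,
\emph{Adv. Math.} \textbf{231} (2012), 1291--1307.

\bibitem[GLTW]{GLTW} P.~Galashin, T.~Lam, M.-T.~Trinh, N.~Williams, Rational
noncrossing Coxeter--Catalan combinatorics, \emph{Proc. London Math. Soc.}
\textbf{129} (2024); arXiv:2208.00121.

\bibitem[GG]{GG} I.~Gordon, S.~Griffeth, Catalan numbers for complex reflection
groups, \emph{Amer. J. Math.} \textbf{134} (2012), 1491--1502.

\bibitem[Ha]{Ha} M.~Haiman, Conjectures on the quotient ring by diagonal
invariants, \emph{J. Algebraic Combin.} \textbf{3} (1994), 17--76.

\bibitem[IO]{IO} Y.~Ito, S.~Okada, On the existence of generalized parking spaces
for complex reflection groups, arXiv:1508.06846.

\bibitem[Mk]{Mk} R.~L. Mkrtchyan, On the road map of Vogel's plane,
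\emph{Lett. Math. Phys.} \textbf{106} (2016), 57--79; arXiv:1209.5709.

\bibitem[RS]{RS} V.~Reiner, A.~V. Shepler, Invariant derivations and differential
forms for reflection groups, \emph{Proc. London Math. Soc.} \textbf{119} (2019),
329--357.

\bibitem[Sa]{Sa} K.~Saito, Regular system of weights and associated
singularities, in: \emph{Complex Analytic Singularities}, Adv. Stud. Pure Math.
\textbf{8} (1987), 479--526.

\bibitem[SW]{SW} J.~Stack, N.~Williams, Posh parking spaces, arXiv:2610.07280.

\end{thebibliography}

\end{document}
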